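\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}

\title{\LARGE \bf On Nonlinear Lossless Approximations, the Incompleteness of the Fluctuation Theorem, and the Cost of Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which nonlinear, noisy input-output models can be approximated by classical mechanical systems at a given temperature, and how much stored energy this takes. A model is a limit of lossless systems started in thermal equilibrium if, and only if, its responses to different inputs can be coupled so that a certain dissipation inequality holds. For any causal model, the least free energy of an implementation is the value of an explicit convex program. For one port, Hamiltonian systems with four degrees of freedom suffice. The fluctuation theorem is exactly the extra condition for a time-reversible implementation, but it does not guarantee that an implementation exists. For two-step inputs, the missing conditions are precisely the Bell inequalities between past and future. They are NP-hard to test, and a quantum system in equilibrium can violate them. Finally, we show that a trade-off between back action and estimation error conjectured by Sandberg, Delvenne, and Doyle holds, with half the constant, once the readout is counted as part of the device. For active devices we prove a sharp trade-off that decays exponentially with the stored free energy.
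\end{abstract}

\section{Introduction}
A hard limit separates the specifications that can be met from those that cannot. Physics supplies many necessary conditions on a device, among them the second law, the fluctuation-dissipation theorem, and the fluctuation theorem. To know that no condition is missing, one needs a converse: a construction of a mechanical system for every model that passes the tests.

Sandberg, Delvenne, and Doyle \cite{SDD} gave such a converse for linear models. They proved that the limits of linear lossless systems are the dissipative systems, that time reversibility corresponds to reciprocity, and that a thermal initial state produces Johnson-Nyquist noise. Their stated goal was wider. They wanted a theory of how well a desired behavior can be implemented with physical components, at a given temperature, with limited energy, and far from equilibrium. They left the fluctuation theorem and energy-optimal approximations for later work, and they conjectured a general limit on measurements.

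We solve this implementation problem for arbitrary causal stochastic models, with no assumption of linearity, Gaussian noise, or small inputs. One might expect the answer to be that a model is physical when it obeys the fluctuation theorem. This turns out to be false.

\subsection{Related work}
The fluctuation theorem for driven systems is due to Bochkov and Kuzovlev \cite{BK}; see \cite{CHT,CJPS} for its relation to the identities of Jarzynski and Crooks. It contains the Onsager relations and generates fluctuation-dissipation relations of every order \cite{Strat}. In circuit theory, thermodynamic tests for nonlinear noise models were proposed in \cite{WC}, and the subject remains active \cite{Bonnin}. These are necessary conditions. In the other direction, particular stochastic models have been derived from Hamiltonian baths \cite{Zwanzig}, and exact Hamiltonian realization of deterministic input-output maps is treated in \cite{CvdS}.

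The closest converses concern a single operation. Stochastic maps that preserve a Gibbs state can be implemented by energy-conserving permutations \cite{Janzing}. This was extended to fluctuating work in \cite{Alhambra}, and the work cost of many independent uses of a channel is found in \cite{Faist}. Our problem differs in that one autonomous system must answer a sequence of inputs, and its memory is hidden and is itself subject to thermodynamics.

Leifer and Pusey \cite{LP} derived Bell inequalities between two times from a time-symmetry postulate on hidden variables. Cabello et al.\ \cite{Cabello} used Landauer's principle to bound the heat produced by a classical imitation of repeated qubit measurements. Section~\ref{sec:fluct} is related to both. Here the inequalities follow from Liouville's theorem and the Gibbs law, apply to work-weighted statistics, and come with a converse. Error-disturbance relations for a specific class of classical probes appear in \cite{Theurel}. The proofs in Section~\ref{sec:meas} adapt standard arguments from response theory \cite{DS} and the thermodynamics of information \cite{PHS}.

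Our construction borrows three ideas: Maharam's extension of a nonsingular map \cite{Maharam}, the assembly of finite permutations from consistent local statistics \cite{Bowen}, and Bennett's reversible measurement and uncomputation \cite{Bennett}.

\subsection{Contribution of the paper}
The first and main contribution is Theorem~\ref{thm:main}. It characterizes the limits of lossless systems in equilibrium and gives the exact free-energy cost of every other causal model. Theorem~\ref{thm:rev} adds time reversibility, and Theorem~\ref{thm:unif} makes the approximation uniform over a continuum of inputs. By duality, every true lower bound on the cost has a certificate of one fixed form (Corollary~\ref{cor:dual}).

The second contribution is to identify what the fluctuation theorem misses (Theorems~\ref{thm:bell} and~\ref{thm:switch}). There are models that satisfy it for all inputs and still need arbitrarily much stored free energy.

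The third contribution is a pair of sharp limits on general nonlinear measurement devices (Theorems~\ref{thm:passive} and~\ref{thm:active}). They show in what form the conjecture in \cite{SDD} is true.

\subsection{Organization}
Section~\ref{sec:approx} contains the approximation theorems. Section~\ref{sec:fluct} compares them with the fluctuation theorem, and Section~\ref{sec:meas} treats measurements. The longer proofs are in the appendices.

\subsection{Notation}
The temperature $T>0$ is fixed, and $\beta:=1/k_BT$. Convergence of probability laws is weak convergence, measured by the bounded Lipschitz distance. The one-point compactification of $\R^m$ is $\bar\R^m=\R^m\cup\{\infty\}$. The relative entropy $D(\nu\|\mu)$ is jointly convex and lower semicontinuous, and does not increase under measurable maps or kernels \cite{DE}. For $\nu$-integrable $\ell$ with values in $[-\infty,\infty)$,
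\begin{equation}
\int\ell\,d\nu\le D(\nu\|\mu)+\log\int e^{\ell}d\mu ,
\label{eq:DV}
\end{equation}
and for bounded $\ell$ equality holds when $d\nu\propto e^\ell d\mu$.

\section{Nonlinear Lossless Approximations}
\label{sec:approx}

\subsection{Lossless systems}
A \emph{lossless system} is a smooth system
\begin{equation}
\dot x=f(x,u),\quad y=g(x,u),\qquad x\in\R^d,\quad u,y\in\R^m,
\end{equation}
with a smooth energy function $H$ such that
\begin{equation}
\nabla H^Tf=u^Tg,\qquad \operatorname{div}_xf=0,\qquad \int e^{-\beta H}dx<\infty .
\label{eq:lossless}
\end{equation}
Solutions are assumed to exist for all positive and negative times when the input is bounded and piecewise continuous. The first condition in (\ref{eq:lossless}) is conservation of energy, and the second is Liouville's theorem. The third lets us define the Gibbs law $\gamma\propto e^{-\beta H}dx$. We speak of $u$ as a voltage and of $y$ as a current. Any heat bath or battery is part of the state.

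The linear lossless systems of \cite{SDD} are of this type. So are the \emph{Hamiltonian systems}
\begin{equation}
\dot r=\partial_p(H-u^Tq),\quad \dot p=-\partial_r(H-u^Tq),\quad y=\frac{d}{dt}\,q(r,p),
\label{eq:ham}
\end{equation}
under the same integrability and existence assumptions. We prove necessity for all lossless systems, and sufficiency using only (\ref{eq:ham}).

The initial state has a law $\rho$ that does not depend on the input. The \emph{stored free energy} is
\[
F:=k_BT\,D(\rho\|\gamma),
\]
which is the usual excess of energy minus $T$ times entropy over its equilibrium value. The system is \emph{in equilibrium} if $\rho=\gamma$. This refers only to the initial state, since the input may drive the system arbitrarily far away.

A system is \emph{time reversible} if there is a volume-preserving involution $\Theta$ with $H\circ\Theta=H$ such that $(\Theta x(-t),u(-t),-y(-t))$ is a solution whenever $(x(t),u(t),y(t))$ is. For (\ref{eq:ham}) this holds with $\Theta(r,p)=(r,-p)$ when $H$ and $q$ are even in $p$.

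\subsection{The approximation problem}
Fix a sampling time $h>0$, a horizon $n$, and a finite set $U\subset\R^m$ of input values. All three are arbitrary, and continuous inputs are treated in Theorem~\ref{thm:unif}. A word $w=u_1\cdots u_k\in U^k$ stands for the input that equals $u_j$ on $[(j-1)h,jh)$. The observed charges and the supplied work are
\[
Q_j:=\int_{(j-1)h}^{jh}y(t)\,dt,\qquad W:=\sum_{j=1}^k u_j^TQ_j .
\]

\begin{definition}
A \emph{behavior} $P$ assigns to each word $w$ of length $1\le k\le n$ a law $P_w$ of $(Q_1,\dots,Q_k)$, such that $P_w$ is the marginal of $P_{wu}$ for each $u\in U$ when $k<n$. It is \emph{thermal} if it is a limit of behaviors of lossless systems in equilibrium. Its \emph{cost} $F_*(P)$ is the infimum of $\liminf F$ over all sequences of lossless systems and initial laws whose behaviors converge to $P$.
\end{definition}

Causality is thus the only requirement on a behavior.

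\begin{problem}
\label{prob}
Given a behavior $P$, decide whether it is thermal, and find $F_*(P)$.
\end{problem}

\subsection{Lossless approximation of arbitrary behaviors}
A \emph{response tree} of depth $n$ is a function $\lambda:U^1\cup\dots\cup U^n\to\bar\R^m$. It is a deterministic causal model, where $\lambda(w)$ is the charge in the last step of the input $w$. The value $\infty$ is allowed only to make the set $\mathcal T_n$ of trees compact. The set $\mathcal T_0$ is a single point. We write
\[
\lambda[w]:=(\lambda(u_1),\lambda(u_1u_2),\dots,\lambda(w)).
\]
Two trees of depth $n-1$ are derived from $\lambda$. One is the restriction $\lambda^-$. The other is $\lambda^u(w):=\lambda(uw)$, the response that remains after the input $u$. Put
\[
\omega_u(\lambda):=e^{-\beta u^T\lambda(u)},\qquad\text{with }\omega_u(\lambda):=0\text{ if }\lambda(u)=\infty .
\]

\begin{definition}
$\mathcal C(P)$ is the set of laws $\nu$ on $\mathcal T_n$ under which $\lambda[w]$ has law $P_w$ for all $w$. $\mathcal M$ is the set of laws $\mu$ on $\mathcal T_n$ that satisfy the \emph{dissipation inequality}
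\begin{equation}
\int\omega_u(\lambda)\,S(\lambda^u)\,d\mu\le\int S(\lambda^-)\,d\mu
\label{eq:diss}
\end{equation}
for all $u\in U$ and all continuous (equivalently, all Borel) $S\ge0$ on $\mathcal T_{n-1}$.
\end{definition}

Both sets are convex and compact; for $\mathcal M$ this is because $\omega_u$ is lower semicontinuous. With $S=1$, (\ref{eq:diss}) gives $\E e^{-\beta W}\le1$ for one step, and hence the second law $\E W\ge0$. A general $S$ may depend on the responses to several inputs, only one of which can be applied in a given experiment. The next theorem solves Problem~\ref{prob}.

\begin{theorem}
\label{thm:main}
A behavior $P$ is thermal if, and only if, $\mathcal C(P)\cap\mathcal M\neq\emptyset$. For every behavior,
\begin{equation}
F_*(P)=k_BT\min\{D(\nu\|\mu):\ \nu\in\mathcal C(P),\ \mu\in\mathcal M\}\in[0,\infty].
\label{eq:cost}
\end{equation}
Both statements remain true if only Hamiltonian systems (\ref{eq:ham}) with $m+3$ degrees of freedom are allowed as approximations.
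\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

No state space or Hamiltonian appears in (\ref{eq:cost}). The search over all mechanical systems has become a convex program in the port variables. Its dual describes all hard limits.

Let $\ell_w$, $w\in U^n$, be continuous functions on $(\bar\R^m)^n$, and put $\ell(\lambda):=\sum_w\ell_w(\lambda[w])$. The score $\langle\ell,P\rangle:=\sum_w\int\ell_w\,dP_w$ can be measured by experiments. Call $\ell$ \emph{certified} if there are continuous $S_u\ge0$ such that
\begin{equation}
e^{\ell(\lambda)}\le1+\sum_{u\in U}\big[\omega_u(\lambda)S_u(\lambda^u)-S_u(\lambda^-)\big]\quad\text{for all }\lambda\in\mathcal T_n .
\label{eq:cert}
\end{equation}
The $S_u$ play the role of the storage functions in \cite{Willems}.

\begin{corollary}
\label{cor:dual}
$F_*(P)=k_BT\sup\{\langle\ell,P\rangle:\ \ell\text{ is certified}\}$.
\end{corollary}
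\begin{proof}
Integrating (\ref{eq:cert}) against $\mu\in\mathcal M$ gives $\int e^\ell d\mu\le1$. Then (\ref{eq:DV}) and (\ref{eq:cost}) give $\langle\ell,P\rangle\le\beta F_*(P)$.

For the converse, enforce $\nu\in\mathcal C(P)$ in (\ref{eq:cost}) by adding $\sup_\ell[\langle\ell,P\rangle-\int\ell\,d\nu]$. The resulting function is affine in $\ell$, and convex and lower semicontinuous on the compact convex set of pairs $(\nu,\mu)$. The minimax theorem and (\ref{eq:DV}) give
\[
\beta F_*(P)=\sup_\ell\Big[\langle\ell,P\rangle-\log\max_{\mu\in\mathcal M}\int e^\ell d\mu\Big].
\]
Since constants can be added to $\ell$, this is the supremum of $\langle\ell,P\rangle$ over those $\ell$ for which the maximum is less than one. A second use of the minimax theorem, with multipliers $S_u$ for (\ref{eq:diss}), shows that the maximum equals
\[
\inf_{S_u\ge0}\ \sup_\lambda\Big(e^{\ell(\lambda)}-\sum_u\big[\omega_u(\lambda)S_u(\lambda^u)-S_u(\lambda^-)\big]\Big).
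\]
If this is less than one, $\ell$ is certified.
\end{proof}

\subsection{Time-reversible and uniform approximations}
Let $\bar w$ be the reversed word and $\bar Q:=(-Q_k,\dots,-Q_1)$. A behavior \emph{satisfies the fluctuation theorem} \cite{BK} if
\begin{equation}
\int\varphi(\bar Q)\,e^{-\beta W}dP_w=\int\varphi(Q)\,dP_{\bar w}
\label{eq:FT}
\end{equation}
for all words $w$ of length at most $n$ and all Borel $\varphi\ge0$. This identity takes the place that reciprocity has in the linear theory.

\begin{theorem}
\label{thm:rev}
A behavior is a limit of time-reversible lossless systems in equilibrium if, and only if, it is thermal and satisfies (\ref{eq:FT}). The approximations can be chosen of the form (\ref{eq:ham}), with $m+3$ degrees of freedom and with $H$ and $q$ even in $p$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rev}.
\end{proof}

Next we remove the restriction to finitely many inputs. A \emph{continuous model} assigns, causally, a law of the charge process $\int_0^ty\,ds$ to every piecewise continuous input $v$ on $[0,t_f]$. Its finite-dimensional laws are required to be continuous in $v$ for the supremum norm. Each choice of $n$ and $U$, with $h=t_f/n$, gives a \emph{sampled behavior}.

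\begin{theorem}
\label{thm:unif}
Suppose all sampled behaviors of a continuous model have cost at most $F_0<\infty$. Fix $c,\epsilon>0$ and an integer $n_0\ge1$. Then there is one Hamiltonian system with $m+3$ degrees of freedom and $F\le F_0+\epsilon$ that has the following property. For every input with supremum norm and Lipschitz constant at most $c$, the joint law of the charges at the times $jt_f/n_0$, $1\le j\le n_0$, is within $\epsilon$ of that of the model.

If all sampled behaviors are thermal, the system can be chosen in equilibrium. If they also satisfy (\ref{eq:FT}), it can in addition be chosen time reversible.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:unif}.
\end{proof}

\begin{remark}
The theorems concern integrated currents under prescribed inputs. They do not assert convergence of the instantaneous current. The Hamiltonians we construct are smooth and autonomous, but they are not of the form kinetic plus potential energy, and their derivatives grow as the error decreases.
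\end{remark}

\subsection{Lossless approximation of Markov models}
The condition in Theorem~\ref{thm:main} is easy to verify when a suitable hidden state is known. Let $K_u(s;ds',dQ)$ be the law of the next state and the charge, given the input $u$ and a state $s$ in a standard Borel space.

\begin{corollary}
\label{cor:markov}
Suppose there is a law $\pi$ such that, for all $u\in U$ and $\varphi\ge0$,
\begin{equation}
\int\pi(ds)\int K_u(s;ds',dQ)\,e^{-\beta u^TQ}\varphi(s')\le\int\varphi\,d\pi .
\label{eq:markov}
\end{equation}
Then the model started from $\pi$ is thermal. Started from $\pi'$, it has cost at most $k_BT\,D(\pi'\|\pi)$.
\end{corollary}
\begin{proof}
Grow a random tree from the initial state, using an independent transition on each branch. Let $\mu$ and $\nu$ be its laws under $\pi$ and $\pi'$. Given the charge and the state $s'$ after the input $u$, the tree $\lambda^u$ is distributed as a tree of depth $n-1$ grown from $s'$. Let $\varphi(s')$ be the mean of $S$ over such trees. Then (\ref{eq:markov}) becomes (\ref{eq:diss}). Finally, $D(\nu\|\mu)\le D(\pi'\|\pi)$.
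\end{proof}

\begin{example}
Consider a jump process with finitely many states and transitions. Each transition $j:s\to s'$ carries a charge $Q_j$, and has a reverse $\bar\jmath$ that carries $-Q_j$. Suppose the rates are continuous in $u$ and obey local detailed balance,
\[
\pi(s)\,k_j(u)\,e^{-\beta u^TQ_j}=\pi(s')\,k_{\bar\jmath}(u).
\]
Multiplying these identities along a path gives (\ref{eq:markov}) and (\ref{eq:FT}). Hence every such model, started from $\pi$, is a uniform limit of time-reversible Hamiltonian systems in equilibrium. This includes the shot-noise models of \cite{WC}.
\end{example}

\subsection{Summary}
The inequality (\ref{eq:diss}) is the only obstruction to an implementation in equilibrium. When it cannot be met, the free energy needed is $k_BT$ times the least relative entropy between $\mathcal C(P)$ and $\mathcal M$. For a thermal behavior, time reversibility adds the fluctuation theorem and nothing else.

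\section{The Incompleteness of the Fluctuation Theorem}
\label{sec:fluct}
Theorem~\ref{thm:rev} has two conditions. We now show that the second does not imply the first, and describe the difference exactly for inputs with two steps.

\subsection{Bell inequalities between past and future}
Weight a two-step experiment by the work done in its first step:
\[
d\tilde P_{uv}:=e^{-\beta u^TQ_1}dP_{uv},\qquad u,v\in U .
\]
By causality, the first marginal of $\tilde P_{uv}$ does not depend on $v$. If (\ref{eq:FT}) holds, then applying it to the words $uv$ and $v$ gives
\begin{equation}
\int\varphi(Q_2)\,d\tilde P_{uv}=\int\varphi(-Q_1)e^{-\beta v^TQ_1}dP_{vu}=\int\varphi\,dP_v .
\label{eq:nosig}
\end{equation}
So $\tilde P_{uv}$ is a probability law whose second marginal does not depend on $u$. In the language of Bell experiments, the fluctuation theorem makes $\tilde P$ \emph{no-signalling}. The stronger property of being \emph{local}, that is, of satisfying all Bell inequalities, means that there are random variables $(X_u)_{u\in U}$ and $(Y_v)_{v\in U}$ on one probability space with $(X_u,Y_v)\sim\tilde P_{uv}$ for all $u,v$; see \cite{Bell,Fine}.

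\begin{theorem}
\label{thm:bell}
Let $n=2$.
\begin{itemize}
\item[(i)] If $P$ is thermal, there are jointly distributed $X_u\in\R^m\cup\{*\}$ and $Y_v\in\R^m$ such that $\tilde P_{uv}$ is the law of $(X_u,Y_v)$ restricted to $\{X_u\ne*\}$.
\item[(ii)] $P$ is a limit of time-reversible lossless systems in equilibrium if, and only if, it satisfies the fluctuation theorem and $\tilde P$ is local.
\end{itemize}
\end{theorem}
\begin{proof}
(i): Take $\mu\in\mathcal C(P)\cap\mathcal M$, and let $Y=(Y_v)$ have the law of $\lambda^-$. By (\ref{eq:diss}), the image of the measure $\omega_u\mu$ under $\lambda\mapsto(\lambda(u),\lambda^u)$ has a second marginal that is dominated by the law of $Y$. Assign the missing mass to $X_u=*$. This defines a law of $(X_u,Y)$ for each $u$. Join these laws by making the $X_u$ conditionally independent given $Y$.

(ii): Necessity follows from Theorem~\ref{thm:rev} and (i), since $\tilde P_{uv}$ then has mass one. For sufficiency, define a law $\mu$ on $\mathcal T_2$ as follows. Draw $\lambda^-$ from the law of $Y$. Then, for each $u$, draw $\lambda^u$ from the conditional law of $Y$ given $X_u=\lambda(u)$. By (\ref{eq:nosig}), $\lambda(u)$ has law $P_u$, while $X_u$ has law $e^{-\beta u^TQ}P_u$. Therefore $(\lambda(u),\lambda^u)$ is distributed as $(X_u,Y)$ under $\omega_u\mu$. This gives (\ref{eq:diss}) with equality, and removing the weight $\omega_u$ gives $\mu\in\mathcal C(P)$. Theorems~\ref{thm:main} and~\ref{thm:rev} now apply.
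\end{proof}

For a concrete test, let $d(u,v)$ be the $\tilde P_{uv}$-measure of the event that exactly one of $Q_1,Q_2$ is zero. Every thermal behavior satisfies
\begin{equation}
d(u_1,u_3)\le d(u_1,u_2)+d(u_2,u_2)+d(u_2,u_3)+1-\int e^{-\beta W}dP_{u_2}.
\label{eq:bell}
\end{equation}
To see this, consider the chain $X_{u_1},Y_{u_2},X_{u_2},Y_{u_3}$ on the event $X_{u_1}\neq*$. If exactly one of its two ends is zero, then either $X_{u_2}=*$, or exactly one member of some adjacent pair is zero.

\subsection{A switched resistor}
Let $m=1$. Put a switch in series with a conductance $k_0>0$ that has Johnson-Nyquist noise. The switch is initially open or closed with equal probability. When the input jumps from $u$ to $v$, the switch changes position with probability $\alpha(u,v)$, where $\alpha$ is symmetric and $\alpha(u,u)=0$. Given the positions, the charges are independent. They are zero when the switch is open, and Gaussian with mean $k_0uh$ and variance $2k_BTk_0h$ when it is closed.

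Recall that $\alpha$ belongs to the \emph{cut polytope} if there are random bits $(s_u)_{u\in U}$ with $\alpha(u,v)=\Pr(s_u\ne s_v)$. Testing membership is NP-complete \cite{Pitowsky,DL}.

\begin{theorem}
\label{thm:switch}
For every $h>0$ and $n\ge2$, the switched resistor has the following properties.
\begin{itemize}
\item[(i)] It satisfies the fluctuation theorem for every $\alpha$.
\item[(ii)] It is thermal if, and only if, $\alpha$ belongs to the cut polytope. Hence it is NP-hard to decide whether a behavior that satisfies the fluctuation theorem is thermal.
\item[(iii)] If $|U|\ge3$ and $\alpha(u,v)=1$ for all $u\ne v$, then
\[
F_*\ge k_BT\log|U|-\tfrac12k_0h\max_{u\in U}u^2 .
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i): A sequence of positions has the same probability under $w$ as the reversed sequence has under $\bar w$. Given the positions, the weight $e^{-\beta uQ}$ turns the law of each charge $Q$ into that of $-Q$.

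(ii): The last observation shows that $d=\alpha$. If the behavior is thermal, then so is its restriction to two steps. Take $X_u,Y_v$ from Theorem~\ref{thm:bell}, where $X_u\ne*$ by (i). Since $d(u,u)=0$, the events $X_u=0$ and $Y_u=0$ coincide almost surely. So the bits $s_u=1_{Y_u\ne0}$ represent $\alpha$.

Conversely, let $\pi$ be a law of bits that represent $\alpha$. We may assume it is invariant under flipping all bits. Under the input $u$, let the switch have position $s_u$, and then redraw $s$ from $\pi$ conditioned on the value of $s_u$. This Markov model has the required behavior. It satisfies (\ref{eq:markov}), because redrawing preserves $\pi$ and $e^{-\beta uQ}$ has conditional mean one.

(iii): Let $\Omega_u\subset\mathcal T_{n-1}$ consist of the trees $\lambda$ for which $1_{\lambda(v)\neq0}\ne1_{\lambda(u)\neq0}$ for every $v\ne u$. These sets are disjoint since $|U|\ge3$. Let $\nu\in\mathcal C(P)$ and $\mu\in\mathcal M$, and choose $u$ with $\mu(\lambda^-\in\Omega_u)\le1/|U|$. Under $\nu$ we have $\lambda^u\in\Omega_u$ almost surely. Apply (\ref{eq:DV}) to $e^{\ell}=\omega_u(\lambda)1_{\Omega_u}(\lambda^u)$ and use (\ref{eq:diss}). This gives $-\beta k_0hu^2/2\le D(\nu\|\mu)-\log|U|$.
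\end{proof}

In (iii), the work supplied through the port can be made as small as we like by decreasing $k_0$, while the cost grows without bound with $|U|$. The model must remember its last input, and the fluctuation theorem does not charge for this memory.

\begin{remark}
The instantaneous reaction of the switch is not essential. Let the device act only at the times of a Poisson process of rate $\Gamma$. At the first such time the position is a fair coin. At each later one it changes with probability $\alpha$, evaluated at the inputs at this time and the previous one. Whenever the resulting position is closed, the device passes a Gaussian charge with mean $k_0uh$ and variance $2k_BTk_0h$. For continuous $\alpha$ this is a continuous model. It satisfies (\ref{eq:FT}), by the proof of (i) conditioned on the Poisson times. Since $|d-\alpha|\le2e^{-\Gamma h}$, it violates (\ref{eq:bell}) for large $\Gamma h$ whenever $\alpha$ violates the triangle inequality.
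\end{remark}

The new constraints are specific to classical mechanics, as the next example shows.

\begin{example}
Take four qubits, with $\hbar=1$, and distinct real inputs $u_1,u_2,u_3$. Let $\Pi_1,\Pi_2,\Pi_3$ project the first qubit onto real lines at angles $0^\circ,30^\circ,60^\circ$. Let $N_j$ and $\sigma^x_j$, $j=1,2,3$, be the occupation numbers and flips of the other qubits. Put
\[
H=\sum_ju_jN_j+\frac{\pi}{2h}\sum_j\Pi_j\sigma^x_j,\qquad q=\sum_jN_j .
\]
Start in the Gibbs state, evolve with $H-uq$, and measure $q$ at the times $0,h,2h$.

Let $h\to\infty$. The initial state tends to a product, with the first qubit maximally mixed. Under the input $u_j$, in the interaction picture of $\sum_i(u_i-u_j)N_i$, the terms with $i\ne j$ oscillate and average out. The propagator of one step in this picture therefore tends to $(1-\Pi_j)-\mathrm i\,\Pi_j\sigma_j^x$. So, in the limit, each step measures $\Pi_j$, and the charge is nonzero exactly when the outcome is one. Since $N_j$ is initially thermal, $e^{-\beta u_jQ_1}$ has mean one given the outcomes. Hence $d(u_i,u_j)$ tends to the squared sine of the angle between the lines, and (\ref{eq:bell}) would require $3/4\le1/4+1/4$. For large $h$, this port behavior cannot be approximated by classical lossless systems in equilibrium, whatever their size.
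\end{example}

\subsection{Summary}
The fluctuation theorem forbids signalling between the work-weighted past and the future. Classical mechanics also requires locality. No relation derived from the fluctuation theorem can detect the difference, and no polynomial-time test can be complete unless $\mathrm P=\mathrm{NP}$.

\section{Limits on Measurements and Back Action}
\label{sec:meas}

\subsection{Measurement problem formulation}
As in \cite{SDD}, the measured system is linear and lossless:
\[
\mathcal S:\quad\dot\xi=J\xi-By,\qquad V=B^T\xi,\qquad J=-J^T,\qquad B^TB=1/C .
\]
It is connected during $[0,t_m]$ to a device with input $u=V$ and output $y$. The device may be any lossless one-port without a direct term, $y=g(x)$. This includes all Hamiltonian and all linear lossless one-ports. Its initial law $\rho$ does not depend on $\xi_0=\xi(0)$. The interconnection, whose solutions we assume to exist for all times, preserves volume and the energy $|\xi|^2/2+H(x)$.

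Let $V_0:=B^Te^{Jt_m}\xi_0$ be the undisturbed potential at time $t_m$, and $V_1:=V(t_m)$ the actual one. For an estimate $\hat V$, the deterministic back action, the stochastic back action, and the estimation error are
\[
b_d:=\E[V_1|\xi_0]-V_0,\qquad b_s:=V_1-\E[V_1|\xi_0],\qquad\Delta\hat V:=\hat V-V_1 .
\]
For two particular devices and small $t_m$, it is shown in \cite{SDD} that the root mean squares of $b_s$ and $\Delta\hat V$ have product at least $2k_BT/C$. It is conjectured there that inequalities of this kind hold for very general devices.

Those two devices contain an ideal meter that records $y(t)$. If such a meter is free, there is no general limit: for an inductor in equilibrium, $V=L\dot y$ is recovered without error. We therefore count the meter and its record as part of the device. That is, \emph{$\hat V$ is an arbitrary measurable function of the final state $x(t_m)$ of the device}.

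\subsection{Measurement devices in equilibrium}
\begin{theorem}
\label{thm:passive}
Suppose the device is in equilibrium, and the estimate is unbiased: $\E[\Delta\hat V|\xi_0]=0$. Average over $\xi_0\sim N(0,k_BTI)$, and assume that $\E\Delta\hat V^2<\infty$. Then, for every $t_m$,
\begin{equation}
\sqrt{\E b_s^2}\,\sqrt{\E\Delta\hat V^2}\ \ge\ k_BT/C .
\label{eq:passive}
\end{equation}
Equality is attained when $\mathcal S$ is a capacitor and the device is an inductor.
\end{theorem}
\begin{proof}
The joint initial law is the Gibbs law of the interconnection, so it is invariant. Thus $V_1\sim N(0,k_BT/C)$ is independent of $x(t_m)$, and hence of $\hat V$. By unbiasedness,
\[
\E[b_s\Delta\hat V]=\E[V_1\Delta\hat V]=-\E V_1^2=-k_BT/C .
\]
The Cauchy-Schwarz inequality gives (\ref{eq:passive}).

For the inductor, let $\vartheta=t_m/\sqrt{LC}$ with $\sin\vartheta\ne0$, and take $\hat V=\sqrt{L/C}\,y(t_m)\cot\vartheta$. Solving the circuit gives $b_s=-\sqrt{L/C}\,y(0)\sin\vartheta$ and $\Delta\hat V=\sqrt{L/C}\,y(0)/\sin\vartheta$. Since $L\,\E y(0)^2=k_BT$, equality holds.
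\end{proof}

\subsection{Active measurement devices}
An active device can beat (\ref{eq:passive}); it is enough to prepare the inductor with a smaller current variance. The next theorem gives a limit that survives, even for biased estimates.

\begin{theorem}
\label{thm:active}
Let the device store free energy $F$, and let $b,\varepsilon>0$ and $0<\bar V\le\infty$. Suppose $|b_d|\le b$ and $\E[\Delta\hat V^2|\xi_0]\le\varepsilon^2$ whenever $|V_0|\le\bar V$. Then
\begin{equation}
b\,\varepsilon\ \ge\ \sqrt{\frac{2}{\pi e}}\ \frac{k_BT}{C}\ e^{-F/k_BT}\big(1-e^{-Cb\bar V/k_BT}\big).
\label{eq:active}
\end{equation}
For a capacitor, $\bar V=\infty$, and fixed $\varepsilon$, there are Hamiltonian devices for which the ratio of the two sides tends to one as $b\to0$.
\end{theorem}
\begin{proof}
We may assume $F<\infty$. Write $\xi=CVB+\xi^\perp$, so that $|\xi|^2=CV^2+|\xi^\perp|^2$. Let $X=(\xi^\perp,x)$, and let $\Gamma(X)$ be the probability density proportional to $e^{-\beta(|\xi^\perp|^2/2+H(x))}$. Let $(V_0,X_0)$ be the coordinates of $(e^{Jt_m}\xi_0,x(0))$, and $(V_1,X_1)$ those of the final state. The map between them preserves volume, and conservation of energy gives
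\[
\Gamma(X_1)=\Gamma(X_0)\,e^{\beta C(V_1^2-V_0^2)/2}\ge\Gamma(X_0)\,e^{\beta CV_0(V_1-V_0)} .
\]
Let $N_\varepsilon$ be the centered Gaussian density with variance $\varepsilon^2$. Since $\hat V$ is a function of $X_1$, the product $N_\varepsilon(\Delta\hat V)\Gamma(X_1)$ is a probability density in $(V_1,X_1)$. Changing variables,
\[
1\ge\int N_\varepsilon(\Delta\hat V)\,e^{\beta CV_0(V_1-V_0)}\,\Gamma(X_0)\,dX_0\,dV_0 .
\]
For fixed $\xi_0$ with $|V_0|\le\bar V$, bound the integral over $x(0)$ from below by (\ref{eq:DV}), with $\nu=\rho$ and $\mu=\gamma$. Then integrate over $\xi^\perp$ and $V_0$. We obtain
\[
1\ge\frac{e^{-\beta F}}{\sqrt{2\pi e}\,\varepsilon}\int_{-\bar V}^{\bar V}e^{-\beta Cb|V_0|}\,dV_0 ,
\]
which is (\ref{eq:active}).

For sharpness, take $b<\varepsilon$, $q=r$, and
\[
H=\frac{Cb}{t_m}\sqrt{p^2+\eta^2}+\Psi(r),
\]
where $\Psi$ vanishes on a long interval and has confining walls of fixed shape. Then $|y|\le Cb/t_m$, so $V$ varies by at most $b$ during the measurement. Start $r$ uniformly among the points of the interval at distance more than $Cb$ from its ends, so that $\dot p=V$ throughout. Independently, start $p$ from a centered Gaussian with standard deviation $(\varepsilon-b)t_m$. The estimate $\hat V=p(t_m)/t_m$ then has root mean square error at most $\varepsilon$.

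As $\eta\to0$ and the interval grows, $\beta F$ tends to the relative entropy of this Gaussian with respect to a Laplace law. With $\kappa:=\beta Cb(\varepsilon-b)$, the limit is
\[
\log\frac{\sqrt{2/(\pi e)}}{\kappa}+\sqrt{2/\pi}\,\kappa .
\]
The ratio of the two sides of (\ref{eq:active}) thus tends to $e^{\sqrt{2/\pi}\,\kappa}\,\varepsilon/(\varepsilon-b)$, which tends to one as $b\to0$.
\end{proof}

\subsection{Summary and discussion}
The conjectured trade-off is false if an ideal meter is free. When the readout is physical, it holds for all unbiased devices in equilibrium in the class above and for all measurement times, with the sharp constant $k_BT/C$ in place of $2k_BT/C$. Active elements can reduce the deterministic back action, as observed in \cite{SDD}, and Theorem~\ref{thm:active} gives the price. At fixed accuracy and unlimited range, each halving of the back action on a capacitor asymptotically costs $k_BT\log2$ of stored free energy.

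\section{Conclusions}
We characterized the stochastic input-output models that classical lossless systems can approximate at a given temperature, and found the least free energy needed for all other causal models. The conditions are strictly stronger than the fluctuation theorem, and for two-step inputs the difference consists of the Bell inequalities. We also obtained sharp limits on measurements. It remains open whether Hamiltonians of the form kinetic plus potential energy give the same closure, and what the corresponding characterization is for quantum systems.

\section{Appendices}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}
We first prove the lower bound. For the upper bound we build a finite automaton and then embed it in a Hamiltonian system.

\subsubsection{Lower bound}
For a lossless system, let $\phi_u$ be the flow over time $h$ with constant input $u$, and let $\lambda_x$ be the response tree of the initial state $x$. Then $\phi_u$ is a volume-preserving bijection, and
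\[
H(\phi_ux)=H(x)+u^T\lambda_x(u),\qquad\lambda_x^u=\lambda_{\phi_ux}^- .
\]
A change of variables gives
\[
\int\omega_u(\lambda_x)S(\lambda_x^u)\,\gamma(dx)=\int S(\lambda_x^-)\,\gamma(dx).
\]
So the image $\mu$ of $\gamma$ under $x\mapsto\lambda_x$ belongs to $\mathcal M$. The image $\nu$ of $\rho$ reproduces the behavior of the system, and $D(\nu\|\mu)\le\beta F$.

Now take a sequence of systems whose behaviors converge to $P$. Pass to a subsequence along which $F$ tends to its lower limit and $(\nu,\mu)$ converges. The limit lies in $\mathcal C(P)\times\mathcal M$, and lower semicontinuity gives ``$\ge$'' in (\ref{eq:cost}). The minimum is attained by compactness. If $P$ is thermal, the minimum is zero, so $\mathcal C(P)\cap\mathcal M\ne\emptyset$.

\subsubsection{Finite automata}
An \emph{automaton} consists of a finite set $\mathsf X$, an energy $E:\mathsf X\to\R$, a charge $q:\mathsf X\to\R^m$, and permutations $\phi_u$, $u\in U$, such that $\phi_u$ preserves $E-u^Tq$. A step from $s$ under the input $u$ leads to $\phi_us$ and outputs $q(\phi_us)-q(s)$. The Gibbs law is $\gamma_0(s)=e^{-\beta E(s)}/Z$.

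\begin{lemma}
\label{lem:aut}
Let $\nu\in\mathcal C(P)$ and $\mu\in\mathcal M$ with $D(\nu\|\mu)<\infty$. There is a sequence of automata with initial laws $\rho_0$ whose behaviors converge to $P$, and $\limsup D(\rho_0\|\gamma_0)\le D(\nu\|\mu)$. If $\nu=\mu$, one can take $\rho_0=\gamma_0$.
\end{lemma}
\begin{proof}
\emph{Types.} Put $\bar u=\max_U|u|$ and fix $R,\delta>0$. Round each point of the ball $|Q|\le R$ measurably to a point, within distance $\delta$, of a finite subset $\mathcal Q$ of the ball. Round all other points of $\bar\R^m$ to $\infty$. Rounding every entry of a tree gives its \emph{type} $\tau$, and there are finitely many types. Let $\pi$ and $\pi'$ be the laws of the type under $\mu$ and $\nu$. For each type $\sigma$ of depth $n-1$, (\ref{eq:diss}) gives
\begin{equation}
\sum_{\tau:\ \tau^u=\sigma,\ \tau(u)\ne\infty}\pi(\tau)\,e^{-\beta u^T\tau(u)}\le e^{\beta\bar u\delta}\,\pi(\tau^-=\sigma).
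\label{eq:types}
\end{equation}

\emph{States.} The vectors $(u^TQ,Q)$, with $u\in U$ and $Q\in\mathcal Q$, generate a subgroup of $\R^{1+m}$ isomorphic to some $\mathbb Z^l$. Let $\Phi$ be a large cube in this group, and let $N$ be a large integer. The states are the tuples
\[
s=(\tau,E,q,i),\qquad(E,q)\in\Phi,\quad i\in\mathbb Z,\quad1\le i\le N\pi(\tau)e^{\beta E},
\]
with energy $E$ and charge $q$. As $N\to\infty$, we have $Z/(N|\Phi|)\to1$, and the Gibbs law of $(\tau,(E,q))$ tends to the product of $\pi$ and the uniform law on $\Phi$.

Let $\rho_0$ give the type the law $\pi'$, and agree with $\gamma_0$ conditionally on the type. Then $D(\rho_0\|\gamma_0)\to D(\pi'\|\pi)\le D(\nu\|\mu)$ as $N\to\infty$. If $\nu=\mu$, take instead $\rho_0=\gamma_0$, whose type law tends to $\pi'$.

\emph{Permutations.} Fix $u$. For each $\sigma$ and each $(E',q')\in\Phi$, call a state a \emph{source} if
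\[
\tau(u)\ne\infty,\qquad\tau^u=\sigma,\qquad(E+u^T\tau(u),\,q+\tau(u))=(E',q'),
\]
and a \emph{target} if $\tau^-=\sigma$ and $(E,q)=(E',q')$. With $M:=Ne^{\beta E'}\pi(\tau^-=\sigma)$, there are $M-O(1)$ targets as $N\to\infty$. By (\ref{eq:types}), there are at most $e^{\beta\bar u\delta}M$ sources. Match as many sources as possible to distinct targets.

Different triples $(\sigma,E',q')$ have disjoint sets of sources and disjoint sets of targets. The matchings therefore form a partial injection that preserves $E-u^Tq$. Extend it to a permutation $\phi_u$ within each level set of $E-u^Tq$.

Call a state \emph{$u$-defective} if $\tau(u)\neq\infty$ and it is not a matched source. A source has $e^{-\beta E}\le e^{\beta\bar uR}e^{-\beta E'}$. Summing over the triples, the Gibbs probability of the unmatched sources is at most
\[
e^{\beta\bar uR}(e^{\beta\bar u\delta}-1)+o(1),\qquad N\to\infty .
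\]
The other defective states are those whose shifted pair $(E,q)$ lies outside $\Phi$. Their limiting probability tends to zero as $\Phi$ grows. Thus, for fixed $R$, we can make the Gibbs probability of the $u$-defective states smaller than any given $\eta>0$, for all $u$. To do so we choose $\delta$ small, then $\Phi$ large, then $N$ large.

\emph{Behavior.} Fix a word $w$ and start in a state of type $\tau$. Suppose the first $k$ steps use matched pairs. By induction, the outputs are $\tau[u_1\cdots u_k]$, and the current type agrees with $\tau(u_1\cdots u_k\,\cdot)$ on words of length at most $n-k$. Hence the output is $\tau[w]$, unless $\tau[w]$ contains $\infty$ or the matched steps lead to a state that is defective for the next letter.

Let $\mathsf B$ be the set of initial states for which the latter happens. A matched step is injective and changes $\gamma_0$ by a factor of at most $e^{\beta\bar uR}$. So $\gamma_0(\mathsf B)\le ne^{n\beta\bar uR}\eta$. If $\mathsf B$ is nonempty, (\ref{eq:DV}) with $\ell=1_{\mathsf B}\log(1/\gamma_0(\mathsf B))$ gives
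\[
\rho_0(\mathsf B)\log\frac1{\gamma_0(\mathsf B)}\le D(\rho_0\|\gamma_0)+\log2 .
\]
Hence $\rho_0(\mathsf B)\to0$ as $\eta\to0$ with $R$ fixed. Under $\pi'$, the vector $\tau[w]$ is the rounding of a sample from $P_w$. Choosing $R$ large first, and then $\eta$ and $\delta$ small, proves the lemma.
\end{proof}

\subsubsection{Hamiltonian embedding}
\begin{lemma}
\label{lem:ham}
For every automaton with initial law $\rho_0$, there are Hamiltonian systems with $m+3$ degrees of freedom whose behaviors converge to that of the automaton, with $\beta F\to D(\rho_0\|\gamma_0)$. If $\rho_0=\gamma_0$, they can be taken in equilibrium.
\end{lemma}
\begin{proof}
The coordinates are a clock $\theta\in\R$, a sensor $a\in\R^m$, and a register $z\in\R^2$, with momenta $I,p_a,p_z$. Once in each clock period, the sensor is shifted by the input, the register is permuted according to the sensor, and the sensor is shifted back.

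\emph{Ingredients.} Choose a closed cube $A\subset\R^m$ so small that the sets $A_u:=u+A$ are disjoint. Choose smooth functions $\chi_u$ with disjoint compact supports, equal to one near $A_u$.

Choose points $c_s\in\R^2$, $s\in\mathsf X$, and smooth paths $c_{u,s}(\sigma)$, $0\le\sigma\le1$, equal to $c_s$ for $\sigma\le1/3$ and to $c_{\phi_us}$ for $\sigma\ge2/3$. The space of configurations of distinct labeled points in the plane is connected. So, after a dilation, we may assume that $|c_{u,s}(\sigma)-c_{u,s'}(\sigma)|\ge6$ whenever $s\ne s'$.

Let $\psi$ be smooth, equal to one for $|z|\le2$ and to zero for $|z|\ge3$. Let $\zeta_1,\zeta_2:[0,1]\to[0,1]$ be smooth. The function $\zeta_1$ vanishes near $0$ and $1$ and equals one on $[1/4,3/4]$. The function $\zeta_2$ is nondecreasing, zero on $[0,1/3]$, and one on $[2/3,1]$. Define
\begin{align*}
E_\circ(z)&=\sum_sE(s)\psi(z-c_s),\\
E_u(\sigma,z)&=\sum_s\big[(1-\zeta_2)E(s)+\zeta_2E(\phi_us)\big]\psi(z-c_{u,s}),\\
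\hat E&=E_\circ+\sum_u\chi_u(a)(E_u-E_\circ),
\end{align*}
and define $q_\circ$ and $\hat q$ from $q$ in the same way. Note that $E_u=E_\circ$ for $\sigma\notin(1/3,2/3)$.

Fix $0<\eta<h$. The intervals $[jh,jh+\eta]$, $j\in\mathbb Z$, of the clock are called \emph{gates}. In a gate we put $\sigma=(\theta-jh)/\eta$ and
\[
G=\sum_u\chi_u(a)\sum_sc_{u,s}'\,\psi(z-c_{u,s}),
\]
where primes denote derivatives in $\theta$. Outside the gates we put $\hat E=E_\circ$, $\hat q=q_\circ$, $G=0$, and $\zeta_1=0$. These functions are smooth. Let
\[
H_1=I+\hat E+p_z^TG,\qquad q_1=\hat q-\zeta_1'p_a .
\]

\emph{Motion.} Consider the Hamiltonian $H_1-v(t)^Tq_1$. Outside the gates, only $\theta$ moves, provided $z$ is in the closed unit disc around some $c_s$. Suppose a gate is entered from that disc, and that $a\in A_u$ while $1/3\le\sigma\le2/3$. Then $\hat E$, $\hat q$, and $G$ are locally constant in $(a,z)$ along the trajectory. Since $\phi_u$ preserves $E-u^Tq$, Hamilton's equations become
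\begin{equation}
\begin{gathered}
\dot\theta=1,\qquad\dot a=\zeta_1'v,\qquad\dot z=c_{u,s}',\qquad\dot p_a=0,\qquad\dot p_z=0,\\
\dot I=\zeta_2'\,(v-u)^T\big(q(\phi_us)-q(s)\big)-p_z^Tc_{u,s}''-\zeta_1''v^Tp_a .
\end{gathered}
\label{eq:motion}
\end{equation}
If $v=u$ during the gate and the sensor enters at $a_0\in A$, then $a=a_0+\zeta_1u$. So the sensor lies in $A_u$ when required, and it returns to $a_0$. The register moves rigidly to the disc around $c_{\phi_us}$, and $q_1$ changes by $q(\phi_us)-q(s)$ over the gate. If $|p_a|,|p_z|\le\varrho$, then $I$ varies by $O(\varrho)$ for fixed $\eta$.

\emph{Confinement.} Let $L$ be a large integer, and restrict the variables by
\[
0\le\theta\le Lh,\qquad1\le I\le L,\qquad|p_a|,|p_z|\le\varrho .
\]
Let $K_\circ$ be the set of such points with $\theta$ outside the gates, $a\in A$, and $z$ in one of the unit discs. Let $K$ be the union of $K_\circ$ and the set of such points with $\theta$ in a gate and $(a,z)$ in a large closed ball. The ball contains all the motions just described and does not depend on $\eta$. The set $K$ is compact.

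Let $\chi$ be a smooth cutoff, equal to one near $K$ and with compact support in $\{I>0\}$. Let $\Psi\ge0$ be smooth, with zero set $K$, and equal to $|x|^2$ outside a ball. With $\Theta$ the reversal of all momenta, the system is (\ref{eq:ham}) with
\begin{equation}
H=\chi H_1+(\chi H_1)\circ\Theta+\Lambda\Psi,\qquad q=\chi q_1+(\chi q_1)\circ\Theta .
\label{eq:final}
\end{equation}
For $\Lambda>0$ it has a Gibbs law $\gamma$, and its vector field is globally Lipschitz for bounded inputs. Since $\nabla\Psi=0$ on $K$, the motions above are exact solutions as long as they stay in $K$.

As $\Lambda\to\infty$, dominated convergence shows that $\gamma$ tends in total variation to the law proportional to $1_Ke^{-\beta H_1}$. The function $\hat E$ is bounded independently of $\eta$, and $|p_z^TG|\le1$ for small $\varrho$. So the gates have probability $O(\eta)$ in this limit.

Conditioned on $K_\circ$, the law $\gamma$ makes $\theta$, $a$, $I$, and the label $s$ of the disc independent. Here $\theta$ and $a$ are uniform, $s$ has law $\gamma_0$, and $I$ has density at most $2\beta$ for large $L$. A trajectory from $K_\circ$ stays in $K$ up to time $nh$, unless $\theta(0)>(L-n)h$ or $I(0)$ is within $O(\varrho)$ of $1$ or $L$. If it stays, it crosses exactly one whole gate in each sampling interval, and its outputs are exactly those of the automaton.

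Choose $L$ large, then $\eta$ small, then $\varrho$ small, and finally $\Lambda$ large. Then $\gamma(K_\circ)\to1$ and the exceptional probabilities tend to zero. This proves the lemma for $\rho_0=\gamma_0$. For a general $\rho_0$, let $\rho$ be $\gamma$ conditioned on $K_\circ$ and reweighted by $\rho_0(s)/\gamma_0(s)$. The same estimates apply, and
\[
D(\rho\|\gamma)=D(\rho_0\|\gamma_0)-\log\gamma(K_\circ). \qedhere
\]
\end{proof}

Lemmas~\ref{lem:aut} and~\ref{lem:ham} and a diagonal choice give ``$\le$'' in (\ref{eq:cost}). With $\nu=\mu$, they show that $P$ is thermal when $\mathcal C(P)\cap\mathcal M\neq\emptyset$. Only Hamiltonian systems with $m+3$ degrees of freedom were used, so Theorem~\ref{thm:main} is proved.

\subsection{Proof of Theorem~\ref{thm:rev}}
\label{app:rev}
Consider a time-reversible system in equilibrium, and let $\phi_w$ be its flow under the input $w$. The map $x\mapsto\Theta\phi_wx$ preserves volume and raises $H$ by $W$. It takes a state with output $Q$ under $w$ to a state with output $\bar Q$ under $\bar w$. A change of variables gives (\ref{eq:FT}). For continuous $\varphi$ of compact support, both sides of (\ref{eq:FT}) are weakly continuous in the behavior, and such $\varphi$ determine the identity. So it passes to limits, which proves necessity.

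Conversely, let $P$ be thermal and satisfy (\ref{eq:FT}). Theorem~\ref{thm:main} and Lemma~\ref{lem:aut} give automata in equilibrium with behaviors $P^j\to P$. Replacing each $\phi_u$ by $\phi_u^{-1}$ gives new automata, with equilibrium behaviors $\check P^j$. Reading trajectories backwards, we find for continuous $\varphi$ of compact support that
\[
\int\varphi\,d\check P^j_{\bar w}=\int\varphi(\bar Q)e^{-\beta W}dP^j_w\ \longrightarrow\ \int\varphi(\bar Q)e^{-\beta W}dP_w=\int\varphi\,dP_{\bar w}.
\]
The limit is a probability law, so $\check P^j\to P$ weakly.

In (\ref{eq:final}), now choose $\Psi$ even in the momenta, with zero set $K\cup\Theta K$. Then $H$ and $q$ are even, and the Gibbs law gives equal mass to $K$ and $\Theta K$. The solutions in $\Theta K$ are mirror images of the solutions (\ref{eq:motion}) run backwards, so each gate applies $\phi_u^{-1}$ there. The estimates in Lemma~\ref{lem:ham} are unchanged. Hence these systems approximate $(P^j+\check P^j)/2$, which tends to $P$.

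\subsection{Proof of Theorem~\ref{thm:unif}}
\label{app:unif}
It is enough to obtain an error of at most a fixed multiple of $\epsilon$. The admissible inputs form a compact set for the supremum norm. So there is $\delta_0>0$ such that changing an admissible input by at most $\delta_0$ changes the observed law of the model by at most $\epsilon$. Choose a multiple $n$ of $n_0$ with $ch\le\delta_0/2$, where $h=t_f/n$.

The step inputs with $n$ steps and norm at most $c+1$ also form a compact set. By tightness, there is $R$ such that the model gives $\sum_k|Q_k|\ge R$ probability at most $\epsilon$ for each of them. Choose $0<\delta\le\min(1,\delta_0/2,\epsilon/(\beta R))$, and put
\[
A=[0,\delta/\sqrt m]^m,\qquad U=\{u\in(\delta/\sqrt m)\mathbb Z^m:\ |u|\le c+1\}.
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:aut}, there is an automaton with $k_BT\,D(\rho_0\|\gamma_0)\le F_0+\epsilon/2$ that has two properties for every $w\in U^n$. Its observed law is within $\epsilon$ of that of the model, and it gives $\sum_k|Q_k|\ge R$ probability at most $2\epsilon$.

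Embed this automaton as in Lemma~\ref{lem:ham}, but let $A_u$ be a compact cube in the interior of $u+A$ that nearly fills it. Equation (\ref{eq:motion}) only requires the $A_u$ to be disjoint and compact. Take the ball in the definition of $K$ large enough for all inputs of norm at most $c+1$.

Fix an admissible input $v$ and the initial clock value, and let $t_1,\dots,t_n$ be the times at which the gates are entered. The initial sensor value $a_0$ is uniform in $A$, so each $a_0+v(t_k)$ is uniform modulo the lattice. Hence, for suitable $A_u$ and $\delta'>0$ that do not depend on $v$ or the clock, the following holds with probability at least $1-\epsilon$. The point $a_0$ is at distance at least $\delta'$ from the boundary of $A$, and each $a_0+v(t_k)$ lies in some $A_{u_k}$ at distance at least $\delta'$ from its boundary. On this event, $|v(t_k)-u_k|\le\delta$.

During gate $k$ we have $|v(t)-v(t_k)|\le c\eta$. By (\ref{eq:motion}), $a=a_0+\zeta_1v(t_k)+O(nc\eta)$ there. For small $\eta$, the sensor therefore lies in $A_{u_k}$ when required, and in $A$ between the gates. So the system runs the automaton on the word $w=u_1\cdots u_n$ while it stays in $K$. By (\ref{eq:motion}), the total variation of $I$ is at most
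\[
(\delta+c\eta)\sum_k|Q_k|+O(\varrho).
\]
The initial value of $I$ has density at most $2\beta$, and $\beta\delta R\le\epsilon$. With the parameters chosen in the same order as before, the probability of leaving $K$ is thus $O(\epsilon)$, uniformly in $v$.

The word $w$ depends only on the initial clock and sensor values, which are independent of the initial state of the automaton. Moreover, $\|w-v\|_\infty\le ch+\delta\le\delta_0$. The observed law is therefore within $O(\epsilon)$ of a mixture of model laws, each within $\epsilon$ of the model law for $v$. This proves the first statement.

If the sampled behavior is thermal, take $\rho_0=\gamma_0$ and $\rho=\gamma$. If it also satisfies (\ref{eq:FT}), use the even system of Appendix~\ref{app:rev}, and apply the same argument on $\Theta K$ to the inverse automaton.

\begin{thebibliography}{99}
\bibitem{SDD} H.~Sandberg, J.-C.~Delvenne, and J.~C.~Doyle, ``On lossless approximations, the fluctuation-dissipation theorem, and limitations of measurements,'' \emph{IEEE Trans. Automat. Control}, vol.~56, 2011. arXiv:1009.2830.
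\bibitem{BK} G.~N.~Bochkov and Yu.~E.~Kuzovlev, ``General theory of thermal fluctuations in nonlinear systems,'' \emph{Sov. Phys. JETP}, vol.~45, 1977.
\bibitem{CHT} M.~Campisi, P.~H\"anggi, and P.~Talkner, ``Quantum fluctuation relations: Foundations and applications,'' \emph{Rev. Mod. Phys.}, vol.~83, 2011.
\bibitem{CJPS} N.~Cuneo, V.~Jak\v{s}i\'c, C.-A.~Pillet, and A.~Shirikyan, ``What is a fluctuation theorem?'' arXiv:2602.11768.
\bibitem{Strat} R.~L.~Stratonovich, \emph{Nonlinear Nonequilibrium Thermodynamics I}. Springer, 1992.
\bibitem{WC} J.~L.~Wyatt and G.~J.~Coram, ``Nonlinear device noise models: Thermodynamic requirements,'' MIT RLE Technical Report 616, 1997.
\bibitem{Bonnin} M.~Bonnin, L.~Van~Brandt, J.-C.~Delvenne, F.~L.~Traversa, and F.~Bonani, ``A thermodynamically consistent thermal equilibrium Gaussian white noise model for nonlinear resistors,'' \emph{IEEE Trans. Circuits Syst. I}, 2025. doi:10.1109/TCSI.2025.3639450.
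\bibitem{Zwanzig} R.~Zwanzig, ``Nonlinear generalized Langevin equations,'' \emph{J. Stat. Phys.}, vol.~9, 1973.
\bibitem{CvdS} P.~E.~Crouch and A.~J.~van der Schaft, \emph{Variational and Hamiltonian Control Systems}. Springer, 1987.
\bibitem{Janzing} D.~Janzing, P.~Wocjan, R.~Zeier, R.~Geiss, and T.~Beth, ``Thermodynamic cost of reliability and low temperatures: Tightening Landauer's principle and the second law,'' \emph{Int. J. Theor. Phys.}, vol.~39, 2000.
\bibitem{Alhambra} \'A.~M.~Alhambra, L.~Masanes, J.~Oppenheim, and C.~Perry, ``Fluctuating work: From quantum thermodynamical identities to a second law equality,'' \emph{Phys. Rev. X}, vol.~6, 2016.
\bibitem{Faist} P.~Faist, M.~Berta, and F.~Brand\~ao, ``Thermodynamic capacity of quantum processes,'' \emph{Phys. Rev. Lett.}, vol.~122, 2019.
\bibitem{LP} M.~S.~Leifer and M.~F.~Pusey, ``Is a time symmetric interpretation of quantum theory possible without retrocausality?'' \emph{Proc. R. Soc. A}, vol.~473, 2017.
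\bibitem{Cabello} A.~Cabello, M.~Gu, O.~G\"uhne, J.-\AA.~Larsson, and K.~Wiesner, ``Thermodynamical cost of some interpretations of quantum theory,'' \emph{Phys. Rev. A}, vol.~94, 2016.
\bibitem{Theurel} D.~Theurel, ``Incompatible observables in classical physics: A closer look at measurement in Hamiltonian mechanics,'' arXiv:2104.02064; and ``The limits of knowledge in classical physics resemble the quantum uncertainty relation,'' arXiv:2503.23698.
\bibitem{DS} A.~Dechant and S.~Sasa, ``Fluctuation-response inequality out of equilibrium,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~117, 2020.
\bibitem{PHS} J.~M.~R.~Parrondo, J.~M.~Horowitz, and T.~Sagawa, ``Thermodynamics of information,'' \emph{Nature Phys.}, vol.~11, 2015.
\bibitem{Maharam} D.~Maharam, ``Incompressible transformations,'' \emph{Fund. Math.}, vol.~56, 1964.
\bibitem{Bowen} L.~Bowen, ``Periodicity and circle packings of the hyperbolic plane,'' \emph{Geom. Dedicata}, vol.~102, 2003.
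\bibitem{Bennett} C.~H.~Bennett, ``The thermodynamics of computation---a review,'' \emph{Int. J. Theor. Phys.}, vol.~21, 1982.
\bibitem{DE} P.~Dupuis and R.~S.~Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.
\bibitem{Willems} J.~C.~Willems, ``Dissipative dynamical systems, Part I: General theory,'' \emph{Arch. Rational Mech. Anal.}, vol.~45, 1972.
\bibitem{Bell} J.~S.~Bell, ``On the Einstein Podolsky Rosen paradox,'' \emph{Physics}, vol.~1, 1964.
\bibitem{Fine} A.~Fine, ``Hidden variables, joint probability, and the Bell inequalities,'' \emph{Phys. Rev. Lett.}, vol.~48, 1982.
\bibitem{Pitowsky} I.~Pitowsky, ``Correlation polytopes: Their geometry and complexity,'' \emph{Math. Programming}, vol.~50, 1991.
\bibitem{DL} M.~M.~Deza and M.~Laurent, \emph{Geometry of Cuts and Metrics}. Springer, 1997.
\end{thebibliography}

\end{document}
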